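\documentclass{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSE}{{\mathrm{MSE}}}
\newcommand{\E}[1]{{\mathbb E}\!\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A One-Dimensional Proof of the Cram\'er--Rao Bound
for Finite Rate of Innovation Signals}
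\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit a theorem of Ben-Haim, Michaeli, and Eldar:
if a signal with $K$ degrees of freedom is observed in continuous-time
white Gaussian noise of intensity $\sigma_c^2$, then every unbiased
estimate of it has mean-squared error at least $K\sigma_c^2$. We first
give a short, self-contained proof. It compares the true signal with
one neighbor at a time, and uses only the scalar Gaussian density and
the Cauchy--Schwarz and Bessel inequalities. There is no Fisher
information matrix, no operator inequality, and no differentiation
under an integral. Next, we obtain the bound for sampled measurements
by the same argument. Finally, we show that the continuous-time bound
holds even without differentiability, for every continuous one-to-one
parametrization.
\end{abstract}

\section{Introduction}
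\label{se:intro}

Sampling theory asks how many numbers are needed to describe an analog
signal. For many signals of practical interest, bandwidth gives a
pessimistic answer. A stream of known pulses, for example, is specified
by its delays and amplitudes, however wide its spectrum may be. Signals
with finitely many parameters per unit time are said to have a finite
rate of innovation (FRI), and in many cases they can be recovered from
noise-free samples taken at about that rate \cite{vetterli02}.

Once noise is present, exact recovery gives way to the question of
accuracy. Ben-Haim, Michaeli, and Eldar \cite{bme} answered it with a
Cram\'er--Rao bound (CRB) that is valid for all sampling schemes at
once. They showed that if a signal segment depends on $K$ parameters
and is observed in white Gaussian noise of intensity $\sigma_c^2$, then
the mean-squared error (MSE) of an unbiased estimator is at least
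$K\sigma_c^2$ \cite[Th.~2]{bme}.

The proof of this simple statement takes several stages. A CRB for
Hilbert-space-valued estimators is first derived under five conditions
on the likelihood, by means of two operator lemmas, dominated
convergence, and a trace-class argument. Four of these conditions, and
the Fisher information matrix (FIM) of the white noise model, are then
taken from \cite{ibragimov81}. Our goal is to prove the same theorem
without any of these stages.

Closely related bounds are known for vectors in $\RR^n$. Gorman and
Hero \cite{gorman90} obtained a constrained CRB as the limit of a
matrix inequality involving several test points, and Jung \emph{et al.}
\cite{jung11} used a limit of this kind for sparse vectors in Gaussian
noise. Recently, Do and Lozano \cite{do26} treated arbitrary constraint
sets using the score function and a generalized Schur complement. For
denoising, their bound is the noise variance times the dimension of the
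span of the tangent cone. These results do not apply as they stand to
FRI signals, since a family of delayed pulses typically spans an
infinite-dimensional space.

Our approach rests on the fact that \emph{two} signals always differ
along a single direction, whatever the dimension of the family. Passing
from one to the other therefore shifts a single Gaussian variable. Such
a comparison already shows that the error along each tangent direction
is at least $\sigma_c^2$, and it remains only to add up $K$ orthogonal
directions.

The ingredients of this argument are classical. Comparing two parameter
values in order to avoid regularity conditions is due to Hammersley
\cite{hammersley50} and to Chapman and Robbins \cite{chapman51}.
Test-point bounds were developed in general by Barankin
\cite{barankin49} and applied to communication and radar signals in
\cite{mcaulay69}. The shift formula we use is that of Cameron and
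Martin \cite{cameron44}; we include its proof. A reduction to
one-dimensional marginals also appears in work on private unbiased
estimation \cite{nikolov23}. Our contribution is to combine these ideas
so that the continuous-time theorem follows from a scalar calculation.

The paper proceeds as follows. Section~\ref{se:setting} fixes the model
and Section~\ref{se:summary} outlines the results. The shift formula is
proved in Section~\ref{se:math} and the main theorem in
Section~\ref{se:cont}. Sections~\ref{se:sampled}
and~\ref{se:nonsmooth}, which the main proof does not need, treat
sampled measurements and nondifferentiable models.

\section{Definitions}
\label{se:setting}

\subsection{Notation}

We write $L_2$ for the space of real square-integrable functions on
$[0,T_0]$, with inner product $\ip{\cdot}{\cdot}$ and norm
$\|\cdot\|$. Vectors and matrices are set in boldface, $\be_k$ is the
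$k$th standard basis vector, and $D^*$ is the adjoint of an
operator~$D$.

\subsection{Setting}

The unknown signal $x$ lies in the family
\begin{equation}\label{eq:family}
\XX=\{h_\bth\in L_2:\bth\in\Theta\},
\end{equation}
where $\Theta\subseteq\RR^K$ is open. As in \cite{bme}, observing $x$
in white noise of intensity $\sigma_c^2>0$ means observing the path
\begin{equation}\label{eq:obs}
z_x(t)=\int_0^t x(\tau)\,d\tau+\sigma_c b(t),\quad t\in[0,T_0],
\end{equation}
where $b$ is a standard Wiener process. The noise coordinates
$W(f)=\int_0^{T_0}f\,db$, $f\in L_2$, are linear in $f$ and jointly
Gaussian, with zero mean and $\E{W(f)W(g)}=\ip{f}{g}$. In particular,
$b(t)=W(1_{[0,t]})$.

An estimator is a measurable map $\hat x$ from the space of continuous
paths to $L_2$. Its MSE at $x$ is
\begin{equation}
\MSE(\hat x,x)=\E{\|\hat x(z_x)-x\|^2}.
\end{equation}
It is \emph{unbiased} if
\begin{equation}\label{eq:unbiased}
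\E{\ip{\hat x(z_x)}{f}}=\ip{x}{f}
\quad\text{for all }x\in\XX,\ f\in L_2.
\end{equation}
For the finite-variance estimators of \cite{bme}, this follows by
Fubini's theorem from unbiasedness at almost every~$t$.

Complex signals are included by placing their real and imaginary parts
side by side on $[0,2T_0]$. Throughout, $K$ counts real parameters, and
$\sigma_c^2$ is the intensity of the independent noise in each real
component.

\section{Summary of Main Results}
\label{se:summary}

Our central result is a new proof of the bound
$\MSE(\hat x,x)\ge K\sigma_c^2$, under the assumptions of
\cite[Th.~2]{bme} (Theorem~\ref{th:main}). The entire argument consists
of Lemma~\ref{le:shift} and the proof in Section~\ref{se:cont}. The
only density it evaluates is that of a scalar Gaussian, and the only
limit it takes is in an inequality between real numbers.

The same comparison of two signals gives the sampled CRB of
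\cite[Th.~3]{bme} (Theorem~\ref{th:sampled}). Comparing two
\emph{neighbors} of $x$ with each other gives something further: if an
unbiased estimator has MSE below $K\sigma_c^2$, then fewer than $K$
noise-free samples identify the signal locally
(Theorem~\ref{th:samples}). This removes the differentiability
assumption from the main theorem.

We never use the general Hilbert space bound \cite[Th.~1]{bme}. For
completeness, a short proof of it is given in the Appendix. The
Bayesian design of sampling kernels in \cite{bme} is independent of
these bounds and is not discussed here.

\section{Mathematical Prerequisites: Shifting One Gaussian Coordinate}
\label{se:math}

We need one fact about white noise: a change of signal can be expressed
as a reweighting of the noise. For $a\in L_2$, define the weight
\begin{equation}
\Lambda_a=\exp\!\left(W(a)-\tfrac12\|a\|^2\right).
\end{equation}
Since $W(a)$ is Gaussian with variance $\|a\|^2$, we have
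$\E{\Lambda_a}=1$ and $\E{\Lambda_a^2}=e^{\|a\|^2}$, so that
\begin{equation}\label{eq:var}
\E{(\Lambda_a-1)^2}=e^{\|a\|^2}-1 .
\end{equation}

\begin{lemma}[Cameron--Martin formula]\label{le:shift}
Let $x,a\in L_2$, and let $F$ be a measurable real function of the
path with $\E{F(z_x)^2}<\infty$. Then
\begin{equation}\label{eq:shift}
\E{F(z_{x+\sigma_c a})}=\E{F(z_x)\Lambda_a}.
\end{equation}
\end{lemma}

\begin{proof}
Write $a=rg$ with $\|g\|=1$, and put $\xi=W(g)$ and
$G(t)=\int_0^t g(\tau)\,d\tau$. The process $\tilde b=b-\xi G$ is
jointly Gaussian with $\xi$, and $\E{\tilde b(t)\xi}=G(t)-G(t)=0$.
Hence $\tilde b$ is independent of $\xi$. Moreover,
\[
z_{x+\sigma_c a}(t)=\int_0^t x(\tau)\,d\tau
+\sigma_c\tilde b(t)+\sigma_c(\xi+r)G(t).
\]
For fixed $\tilde b$, the change of signal thus replaces the standard
Gaussian $\xi$ by $\xi+r$. This multiplies its density at $s$ by
$e^{rs-r^2/2}$, a factor which equals $\Lambda_a$ at $s=\xi$.
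Integrating over $\xi$ and then over $\tilde b$ gives \eqref{eq:shift}
for $F\ge0$. In general, apply this to the positive and negative parts
of $F$; both results are finite by the Cauchy--Schwarz inequality.
\end{proof}

\section{CRB for Continuous-Time Measurements}
\label{se:cont}

We can now state and prove the main theorem.

\begin{theorem}[{\cite[Th.~2]{bme}}]\label{th:main}
Let $x=h_\bth$. Suppose that $h$ is Fr\'echet differentiable at $\bth$
and that its derivative $D:\RR^K\to L_2$ is one-to-one. Then every
unbiased estimator satisfies
\begin{equation}\label{eq:main}
\MSE(\hat x,x)\ge K\sigma_c^2 .
\end{equation}
\end{theorem}

When $K/T_0$ equals the local rate of innovation, \eqref{eq:main} says
that the MSE per unit time is at least $\sigma_c^2$ times that rate.
Geometrically, the range of $D$ is the tangent space of $\XX$ at $x$.
The proof shows that each direction in this space costs $\sigma_c^2$.

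\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that the MSE is finite. Fix a unit vector $u=D\bv$ in the
range of $D$, and set
\[
F(z)=\ip{\hat x(z)-x}{u},\qquad V(u)=\E{F(z_x)^2}.
\]
Let $x'=x+\sigma_c a$ be any signal in $\XX$. By unbiasedness,
$\E{F(z_x)}=0$ and $\E{F(z_{x'})}=\ip{x'-x}{u}$. Lemma~\ref{le:shift}
therefore gives
\[
\ip{x'-x}{u}=\E{F(z_x)(\Lambda_a-1)},
\]
and by the Cauchy--Schwarz inequality and \eqref{eq:var},
\begin{equation}\label{eq:two}
\ip{x'-x}{u}^2\le V(u)\left(e^{\|x'-x\|^2/\sigma_c^2}-1\right).
\end{equation}
Now choose $x'=h_{\bth+\eps\bv}=x+\eps u+o(\eps)$. Dividing
\eqref{eq:two} by $\eps^2$ and letting $\eps\to0$, we obtain
$1\le V(u)/\sigma_c^2$.

Since $D$ is one-to-one, its range contains $K$ orthonormal vectors
$u_1,\ldots,u_K$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\MSE(\hat x,x)\ge\sum_{k=1}^K V(u_k)\ge K\sigma_c^2 ,
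\end{equation}
as claimed.
\end{proof}

The bound cannot be improved in general. As noted in \cite{bme}, if
$\XX$ is a subspace with orthonormal basis $u_1,\ldots,u_K$, then
projecting the measurements onto $\XX$ leaves the error
$\sigma_c\sum_k W(u_k)u_k$, whose mean is zero and whose MSE is
$K\sigma_c^2$.

The proof also applies to an estimator that depends on additional
independent randomness, since this can be held fixed together with
$\tilde b$ in Lemma~\ref{le:shift}. It therefore covers every sampling
scheme, including those that add noise of their own.

\section{CRB for Sampled Measurements}
\label{se:sampled}

For a particular sampling scheme, more can be said. Given kernels
$s_1,\ldots,s_N\in L_2$, define $S:\RR^N\to L_2$ by $S\be_n=s_n$.
Sampling the noisy signal with these kernels, and adding independent
white Gaussian noise of variance $\sigma_d^2$, yields
\begin{equation}
\bc=S^*x+\bn,\qquad \bGamma=\sigma_c^2S^*S+\sigma_d^2\I ,
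\end{equation}
where $\bn$ is Gaussian with zero mean and covariance $\bGamma$. As in
\cite{bme}, we take $\bGamma$ to be invertible. In this section, $\hat
x$ is a function of $\bc$, and we again write
$V(u)=\E{\ip{\hat x-x}{u}^2}$.

\begin{theorem}[{\cite[Th.~3]{bme}}]\label{th:sampled}
Under the assumptions of Theorem~\ref{th:main}, suppose that no nonzero
vector in the range of $D$ is orthogonal to all of the kernels. Then
$\J=D^*S\bGamma^{-1}S^*D$ is invertible, and every unbiased estimator
based on $\bc$ satisfies
\begin{equation}\label{eq:sampled}
\MSE(\hat x,x)\ge\Tr\!\left(D^*D\,\J^{-1}\right).
\end{equation}
\end{theorem}

The matrix $\J$ is the FIM of the samples, since it is the covariance
of their score $D^*S\bGamma^{-1}\bn$. The proof does not rely on this
interpretation.

\begin{proof}
The map $S^*D$ is one-to-one, so $\J$ is positive definite. Assume that
the MSE is finite. Replacing $x$ by $x'\in\XX$ shifts the standard
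Gaussian vector $\bGamma^{-1/2}\bn$ by
$\bmu=\bGamma^{-1/2}S^*(x'-x)$. The resulting density ratio has mean
$1$ and variance $e^{\|\bmu\|^2}-1$. Exactly as in \eqref{eq:two}, for
any unit vector $u\in L_2$,
\begin{equation}\label{eq:two sampled}
\ip{x'-x}{u}^2\le V(u)\left(e^{\|\bmu\|^2}-1\right).
\end{equation}

Let $\bq_1,\ldots,\bq_K$ be orthonormal eigenvectors of
$\J^{-1/2}D^*D\J^{-1/2}$, with eigenvalues $\lambda_k>0$. Put
$\bv_k=\J^{-1/2}\bq_k$. Then $\bv_k^T\J\bv_k=1$, and the functions
$u_k=D\bv_k/\sqrt{\lambda_k}$ are orthonormal. For
$x'=h_{\bth+\eps\bv_k}$, we have
$\ip{x'-x}{u_k}=\eps\sqrt{\lambda_k}+o(\eps)$ and
$\|\bmu\|^2=\eps^2+o(\eps^2)$. Thus \eqref{eq:two sampled} gives
$V(u_k)\ge\lambda_k$. By Bessel's inequality, the MSE is at least
$\sum_k\lambda_k=\Tr(D^*D\,\J^{-1})$.
\end{proof}

\section{Signal Models Without Derivatives}
\label{se:nonsmooth}

We return to continuous-time measurements. In the proof of
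Theorem~\ref{th:main}, the derivative of $h$ served only to supply
orthogonal directions. These can instead be taken from differences of
nearby signals. We are not aware of an earlier statement of the
resulting bound.

\begin{theorem}\label{th:samples}
Let $\XX$ be any subset of $L_2$, let $x\in\XX$, and let $K$ be a
positive integer. Suppose that an unbiased estimator has
$\MSE(\hat x,x)<K\sigma_c^2$. Then there are kernels $u_1,\ldots,u_N$,
with $0\le N<K$, such that the noise-free sampling map
$f\mapsto(\ip{f}{u_1},\ldots,\ip{f}{u_N})$ is one-to-one on a
neighborhood of $x$ in~$\XX$.
\end{theorem}

\begin{proof}
Choose $\eps>0$ so small that $\kappa=(1+\eps^2)e^{\eps^2}$ satisfies
$\MSE(\hat x,x)<K\sigma_c^2/\kappa$. Let $\BB$ be the set of signals in
$\XX$ within distance $\sigma_c\eps$ of $x$. Given distinct signals
$x+\sigma_c a$ and $x+\sigma_c a'$ in $\BB$, put $\delta=\|a-a'\|$, and
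call $u=(a-a')/\delta$ a \emph{chord direction}.

Write $\alpha=\|a\|$ and $\beta=\|a'\|$. Since
$\E{\Lambda_a\Lambda_{a'}}=e^{\ip{a}{a'}}$ and
$2\ip{a}{a'}=\alpha^2+\beta^2-\delta^2$,
\begin{align*}
\E{(\Lambda_a-\Lambda_{a'})^2}
&=\big(e^{\alpha^2/2}-e^{\beta^2/2}\big)^2\\
&\quad+2e^{(\alpha^2+\beta^2)/2}\big(1-e^{-\delta^2/2}\big)\\
&\le\eps^2e^{\eps^2}\delta^2+e^{\eps^2}\delta^2=\kappa\delta^2 .
\end{align*}
Here we used $\alpha,\beta\le\eps$, $|\alpha-\beta|\le\delta$, and the
mean value theorem. With $F(z)=\ip{\hat x(z)-x}{u}$, unbiasedness and
Lemma~\ref{le:shift} give
$\sigma_c\delta=\E{F(z_x)(\Lambda_a-\Lambda_{a'})}$. By the
Cauchy--Schwarz inequality, every chord direction therefore satisfies
$V(u)\ge\sigma_c^2/\kappa$.

By Bessel's inequality, an orthonormal set of chord directions has
fewer than $K$ elements. Let $u_1,\ldots,u_N$ be a largest such set. If
two distinct signals in $\BB$ had the same samples, their chord
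direction would be orthogonal to all $u_n$ and could be added to the
set, a contradiction.
\end{proof}

To apply this to the family \eqref{eq:family}, we use the Borsuk--Ulam
theorem \cite[Th.~2.1.1]{matousek03}: a continuous map from a sphere in
$\RR^K$ to $\RR^{K-1}$ takes the same value at some pair of antipodal
points.

\begin{corollary}\label{co:cont}
The bound \eqref{eq:main} holds at $x=h_\bth$ whenever $h$ is
continuous and one-to-one near $\bth$.
\end{corollary}

\begin{proof}
If the bound failed, composing $h$ with the sampling map of
Theorem~\ref{th:samples} would give a continuous one-to-one map from a
small sphere around $\bth$ into $\RR^N\subseteq\RR^{K-1}$. This
contradicts the Borsuk--Ulam theorem.
\end{proof}

\section{Conclusion}

In this paper, we reduced the continuous-time CRB for FRI signals to
the shift of one Gaussian variable. Comparing the signal with a single
neighbor bounds the error along each tangent direction, and Bessel's
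inequality adds these errors up. The sampled bound follows in the same
way.

The argument also connects the two roles of the rate of innovation that
were contrasted in \cite{bme}, as a sampling rate without noise and as
an error level with noise. For any signal family, the ratio of the MSE
of an unbiased estimator to $\sigma_c^2$ is at least the number of
noise-free linear samples needed to identify the signal locally.

\appendix[The Bound for General Measurement Models]

The following is \cite[Th.~1]{bme}, with only the assumptions that the
proof uses. Nothing above depends on it. The proof is the classical
projection argument for a scalar estimate (see, e.g.,
\cite{lenstra05}), summed over an orthonormal basis.

\begin{theorem}
Let $\HH$ be a separable Hilbert space, and let $h:\Theta\to\HH$ have
derivative $D$ at $\bth$. Suppose that the measurements $y$ have
densities $p_\bth$ with respect to $P_0=P_{\bth_0}$, and that:
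\begin{enumerate}
\item the densities have a common support, on which they are
differentiable in the parameter;
\item for some $q\in L_2(P_0)$, all $i$, and all small $\eps>0$, we
have $|p_{\bth+\eps\be_i}-p_\bth|\le\eps q$;
\item the score $\boldsymbol\ell=\nabla_\bth\log p_\bth(y)$ has a
finite, invertible second moment matrix
$\J=\E{\boldsymbol\ell\boldsymbol\ell^T}$.
\end{enumerate}
Then every unbiased estimator with finite second moments under $P_\bth$
and $P_0$ satisfies $\MSE(\hat x,h_\bth)\ge\Tr(D^*D\,\J^{-1})$.
\end{theorem}

\begin{proof}
Fix $f\in\HH$ and let $F=\ip{\hat x-h_\bth}{f}$. By unbiasedness,
\[
\ip{h_{\bth+\eps\be_i}-h_\bth}{f}
=\int F\,(p_{\bth+\eps\be_i}-p_\bth)\,dP_0 .
\]
Divide by $\eps$ and let $\eps\downarrow0$. Since $|F|q$ is
$P_0$-integrable by the Cauchy--Schwarz inequality, dominated
convergence gives $\ip{D\be_i}{f}=\E{F\ell_i}$. The entries of
$\J^{-1/2}\boldsymbol\ell$ are orthonormal random variables, so
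Bessel's inequality yields
\[
\E{|F|^2}\ge\sum_{k=1}^K\big|\ip{D\J^{-1/2}\be_k}{f}\big|^2 .
\]
Summing over $f$ in an orthonormal basis of $\HH$, we find that the MSE
is at least $\sum_k\|D\J^{-1/2}\be_k\|^2=\Tr(D^*D\,\J^{-1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vetterli02}
M.~Vetterli, P.~Marziliano, and T.~Blu, ``Sampling signals with finite
rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol.~50,
no.~6, pp.~1417--1428, 2002.

\bibitem{bme}
Z.~Ben-Haim, T.~Michaeli, and Y.~C. Eldar, ``Performance bounds and
design criteria for estimating finite rate of innovation signals,''
arXiv:1009.2221, 2010.

\bibitem{ibragimov81}
I.~A. Ibragimov and R.~Z. Has'minskii, \emph{Statistical Estimation:
Asymptotic Theory}. New York: Springer, 1981.

\bibitem{gorman90}
J.~D. Gorman and A.~O. Hero, ``Lower bounds for parametric estimation
with constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~6,
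pp.~1285--1301, 1990.

\bibitem{jung11}
A.~Jung, Z.~Ben-Haim, F.~Hlawatsch, and Y.~C. Eldar, ``Unbiased
estimation of a sparse vector in white Gaussian noise,''
arXiv:1005.5697, 2010.

\bibitem{do26}
H.~Do and A.~Lozano, ``Cramer-Rao bound for arbitrarily constrained
sets,'' arXiv:2601.19539, 2026.

\bibitem{hammersley50}
J.~M. Hammersley, ``On estimating restricted parameters,''
\emph{J. Roy. Statist. Soc. Ser.~B}, vol.~12, no.~2, pp.~192--240,
1950.

\bibitem{chapman51}
D.~G. Chapman and H.~Robbins, ``Minimum variance estimation without
regularity assumptions,'' \emph{Ann. Math. Statist.}, vol.~22, no.~4,
pp.~581--586, 1951.

\bibitem{barankin49}
E.~W. Barankin, ``Locally best unbiased estimates,'' \emph{Ann. Math.
Statist.}, vol.~20, no.~4, pp.~477--501, 1949.

\bibitem{mcaulay69}
R.~J. McAulay and E.~M. Hofstetter, ``Barankin bounds on parameter
estimation accuracy applied to communications and radar problems,''
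MIT Lincoln Laboratory, Tech. Note 1969-20, 1969.

\bibitem{cameron44}
R.~H. Cameron and W.~T. Martin, ``Transformations of Wiener integrals
under translations,'' \emph{Ann. of Math.}, vol.~45, no.~2,
pp.~386--396, 1944.

\bibitem{nikolov23}
A.~Nikolov and H.~Tang, ``General Gaussian noise mechanisms and their
optimality for unbiased mean estimation,'' arXiv:2301.13850, 2023.

\bibitem{matousek03}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}. Berlin:
Springer, 2003.

\bibitem{lenstra05}
A.~J. Lenstra, ``Cram\'er--Rao revisited,'' \emph{Bernoulli}, vol.~11,
no.~2, pp.~263--282, 2005.

\end{thebibliography}

\end{document}
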